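\documentclass{amsart}
\usepackage{amssymb,amsmath,bm,tikz-cd,enumitem}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\bm K}
\newcommand{\KKc}{\mathfrak{KK}}
\newcommand{\Sp}{\mathfrak{Sp}}
\newcommand{\Top}{\mathfrak{Top}}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Cpt}{Cpt}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
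\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Assembly maps beyond discrete groups]{The Baum--Connes and Davis--L\"uck assembly maps for locally compact groups and \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For countable discrete groups, Kranz and Bunke--Engel--Land identified the Baum--Connes assembly map with the assembly map of Davis and L\"uck. We extend the Davis--L\"uck construction and the identification to all second countable locally compact groups, with arbitrary separable coefficients. The new homology theory agrees with Kasparov's $K$-homology on every proper $G$-$CW$-complex, and the Dirac morphism of Meyer and Nest is itself a colimit over the orbit category. We also prove the identification for all second countable locally compact Hausdorff \'etale groupoids.
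\end{abstract}

\maketitle

\section{Introduction}

Fix a second countable locally compact group $G$ and a separable $G$-$C^*$-algebra $A$. Using Kasparov's theory \cite{Ka}, Baum, Connes and Higson \cite{BCH} define the \emph{Baum--Connes assembly map}
\[\mu:K_*^G(\underline EG,A)\to K_*(A\rtimes_rG).\]
When $G$ is discrete, there is a second construction, due to Davis and L\"uck \cite{DL}. It starts from a functor $\K_A^G$ from the orbit category $\Or(G)$ to spectra with
\begin{equation}\label{untwisted}
\pi_*\K_A^G(G/H)\cong K_*(A\rtimes_rH).
\end{equation}
Its assembly map is the canonical map from the homotopy colimit over the orbits with finite isotropy to the value at $G/G$. The two maps were compared by Hambleton and Pedersen \cite{HP} for $A=\C$ and by Mitchener \cite{Mi}. Complete proofs for all coefficients were given by Kranz \cite[Thm.~5.3]{Kr} and, independently, by Bunke, Engel and Land \cite{BEL1}, who also treat smaller families of finite subgroups. All these results concern discrete groups. The purpose of this paper is to remove that hypothesis.

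For general $G$, the orbit category carries a topology, and the groupoid $C^*$-categories used to define $\K_A^G$ are available only for open subgroups. Moreover, \eqref{untwisted} is the wrong formula. For $G=\R$, the domain of the assembly map of an $\Or(G)$-spectrum $\bm E$ is $\pi_*\bm E(G/e)$. If $A=\C$, then \eqref{untwisted} would place this group in even degrees, whereas the domain of $\mu$ lives in odd degrees.

We define, for every closed subgroup $H\subseteq G$,
\[\K_A^G(G/H):=\map\bigl(KK^H(\C,-),\,\K((-\otimes A)\rtimes_rG)\bigr).\]
This is the spectrum of natural transformations between two spectrum valued functors of a $G$-$C^*$-algebra. To describe its values, we call $H$ \emph{smooth} if it contains a compact normal subgroup $N$ of an open subgroup $U\subseteq G$ such that $U/N$ is a Lie group. Then $G/H$ is a manifold, and we write $V_H$ for its tangent space at $eH$. In a Lie group every closed subgroup is smooth. In a totally disconnected group the smooth subgroups are the open ones.

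\begin{thm}[Theorem \ref{values}]\label{introvalues}
If $H$ is smooth and preserves an inner product on $V_H$, for example if $H$ is open, or smooth and compact, then
\[\pi_*\K_A^G(G/H)\cong K_*\bigl((C_0(V_H)\otimes A)\rtimes_rH\bigr).\]
For discrete $G$, the functor $\K_A^G$ is equivalent to the $\Or(G)$-spectrum of \cite{Kr}.
\end{thm}

Let $\Cpt$ be the family of all compact subgroups and $\mathcal E_{\Cpt}G$ its classifying space. We call the map $H^G_*(\mathcal E_{\Cpt}G,\K_A^G)\to H^G_*(\pt,\K_A^G)=K_*(A\rtimes_rG)$ the \emph{Davis--L\"uck assembly map}. Meyer and Nest \cite{MN} construct a \emph{Dirac morphism} $D\in KK^G(\tilde A,A)$ and identify $\mu$ with $D_*:K_*(\tilde A\rtimes_rG)\to K_*(A\rtimes_rG)$. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{intromain}
For every second countable locally compact group $G$ and every separable $G$-$C^*$-algebra $A$, the upper and the left arrow of the square
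\[\begin{tikzcd}
H^G_*(\mathcal E_{\Cpt}G,\K_{\tilde A}^G)\arrow[r,"\cong"]\arrow[d,"D_*"',"\cong"]&K_*(\tilde A\rtimes_rG)\arrow[d,"D_*"]\\
H^G_*(\mathcal E_{\Cpt}G,\K_A^G)\arrow[r]&K_*(A\rtimes_rG)
\end{tikzcd}\]
are bijective. Hence the Davis--L\"uck assembly map is isomorphic to $\mu$.
\end{thm}

The theorem is a consequence of a statement that does not mention $K$-theory or crossed products. In the stable $\infty$-category underlying $KK^G$, the Dirac morphism is a map
\begin{equation}\label{diraccolim}
\colim_{G/H}\ C_0(T(G/H))\otimes A\longrightarrow A,
\end{equation}
where the colimit runs over the orbits with smooth compact isotropy (Corollary \ref{dirac}). We also compare the two homology theories on all proper complexes, which covers every family of compact subgroups.

\begin{thm}[Theorem \ref{analytic}]\label{introanalytic}
For $G$-$CW$-complexes $X$ with compact isotropy groups, there is a natural isomorphism
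\[\colim_{Z}KK^G_*(C_0(Z),A)\cong H^G_*(X,\K_A^G),\]
where $Z$ runs through the finite subcomplexes of $X$. It carries the analytic index map to the map induced by $X\to\pt$.
\end{thm}

Discrete groups are also the \'etale groupoids with one unit. For \'etale groupoids no twist is needed, and the construction by $C^*$-categories extends directly.

\begin{thm}[Theorem \ref{etalemain}]\label{introetale}
Let $\cG$ be a second countable locally compact Hausdorff \'etale groupoid and $A$ a separable $\cG$-$C^*$-algebra. There is a functor $\K_A^\cG$ on the category of orbits $\cG/\cH$ of open subgroupoids with $\pi_*\K_A^\cG(\cG/\cH)\cong K_*(A\rtimes_r\cH)$ such that
\[\colim_{\cG/\cH,\ \cH\text{ proper}}\K_A^\cG(\cG/\cH)\longrightarrow\K_A^\cG(\cG/\cG)\]
induces the Baum--Connes assembly map on homotopy groups.
\end{thm}

We sketch the proof of Theorem \ref{intromain}. The square, and the reduction to induced algebras, come from Kranz's adaptation \cite{Kr} of the argument of Meyer and Nest. Two ingredients have to be replaced. The first is the functor on the orbit category. By Kasparov's Poincar\'e duality, $P_X=C_0(TX)$ corepresents $RKK^G(X;\C,-)$ for a Riemannian $G$-manifold $X$. Emerson and Meyer \cite{EM1} observed that this makes $P_X$ functorial in the Kasparov category, and that a dual of $\underline EG$ yields the Dirac morphism. We apply the Yoneda lemma one level higher to obtain a coherent functor, and we prove that it satisfies excision. The second ingredient is Kranz's induction isomorphism. In its place we use the formula $P_X\otimes P_Y\simeq P_{X\times Y}$ and the fact that the product of two orbits with smooth compact isotropy is built from such orbits.

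Some further work is closely related. The $\infty$-categorical form of $KK$-theory is due to Land and Nikolaus \cite{LN}, and equivariantly to Bunke, Engel and Land \cite{BEL2}; see \cite{Bu} for locally compact groups. Nishikawa \cite{Ni} describes $\mu$ for all locally compact groups as a forget-control map of localization algebras. For totally disconnected groups, orbit categories of open subgroups appear in the work of Sauer \cite{Sa} and, in algebraic $K$-theory, of Bartels and L\"uck \cite{BL}. Theorem \ref{introetale} rests on the Meyer--Nest theory for \'etale groupoids of B\"onicke and Proietti \cite{BP}.

We do not compute $\K_A^G(G/H)$ when $H$ is noncompact and $G/H$ has no invariant Riemannian metric. These values play no role in the assembly maps above. Nor do we treat general locally compact groupoids.

\subsection*{Outline of the paper}
Section \ref{sec:mn} recalls the Kasparov category and the Dirac morphism. Section \ref{sec:dl} contains the homotopy theory of the orbit category. In Section \ref{sec:spectrum} we construct $\K_A^G$ and compute its values. Theorems \ref{intromain} and \ref{introanalytic} are proved in Section \ref{sec:id}, and Theorem \ref{introetale} in Section \ref{sec:etale}.

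\subsection*{Notation}
Groups, groupoids and $G$-spaces are second countable, locally compact and Hausdorff. The exceptions are $G$-$CW$-complexes and the \'etale spaces of Section \ref{sec:etale}. A $G$-$CW$-complex is \emph{finite} or \emph{countable} if its set of equivariant cells is. Algebras with an action are separable, and $\otimes$ is the minimal tensor product. We use $\infty$-categories as in \cite{HTT,HA}, so all colimits are homotopy colimits. We write $\Map$ for mapping spaces, $\map$ for mapping spectra and $\Sp$ for spectra. The $K$-theory spectrum $\K$ of a $C^*$-algebra is that of Joachim \cite{Jo}. It sends extensions to fiber sequences and preserves filtered colimits.

\section{Meyer--Nest theory}\label{sec:mn}

In this section $\cG$ is a transformation groupoid $G\ltimes X$ or an \'etale groupoid, and $\mathfrak C^*_\cG$ is the category of $\cG$-$C^*$-algebras. A surjection is \emph{semisplit} if it has an equivariant completely positive contractive section. We use the following properties of the Kasparov category $KK^\cG$ of \cite{Ka,LG}; see \cite[\S\S2--3]{MN} and \cite[\S1]{BP}. It is triangulated, semisplit extensions give exact triangles, and countable direct sums are coproducts. The functor $\mathfrak C^*_\cG\to KK^\cG$ is the universal homotopy invariant, stable and split exact functor to an additive category.

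Let $\KKc^\cG$ be the $\infty$-categorical localization of $\mathfrak C^*_\cG$ at the $KK^\cG$-equivalences. We need the next statement for groupoids, so we repeat the argument of \cite{LN,BEL2}.

\begin{prop}\label{stable}
The $\infty$-category $\KKc^\cG$ is stable, and its homotopy category is $KK^\cG$. Pullbacks along semisplit surjections are pullbacks in $\KKc^\cG$, and countable direct sums are coproducts.
\end{prop}
\begin{proof}
The semisplit surjections and the $KK^\cG$-equivalences make $\mathfrak C^*_\cG$ a category of fibrant objects. Indeed, semisplit surjections are closed under composition and pullback. Such a map is an equivalence exactly when its kernel is $KK^\cG$-contractible, and pullbacks do not change the kernel. Path objects are given by $A\to C([0,1],A)\to A\oplus A$.

By \cite[Prop.~7.5.6]{Ci}, $\KKc^\cG$ has finite limits and the localization preserves pullbacks along semisplit surjections. It is pointed, and its loop functor is $C_0(\R)\otimes-$. The Toeplitz extension gives a zig-zag of $KK$-equivalences between $\C$ and $C_0(\R^2)$. So the loop functor is invertible and $\KKc^\cG$ is stable.

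The functor from $\mathfrak C^*_\cG$ to the homotopy category of $\KKc^\cG$ is now a homotopy invariant, stable and split exact functor to an additive category. The two universal properties provide mutually inverse functors between this category and $KK^\cG$. The claim on direct sums can be checked on homotopy groups of mapping spectra.
\end{proof}

A functor between stable $\infty$-categories is exact if it preserves zero and loops. Hence restriction, induction, pullback along maps of $G$-spaces, tensor products and $\K(-\rtimes_r\cG)$ descend to exact functors. We call an exact functor \emph{$\sigma$-exact} if it preserves countable coproducts. Examples are $-\otimes B$ and $\K(-\rtimes_r\cG)$. A full stable subcategory closed under equivalences and countable coproducts is \emph{localizing}.

Let $\langle\mathcal{CI}\rangle\subseteq\KKc^G$ be the localizing subcategory generated by the algebras $\Ind_L^GB$ with $L$ compact.

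\begin{thm}[{\cite[Prop.~4.6, Thms.~4.7 and 5.2]{MN}}]\label{mn}
For every $G$-$C^*$-algebra $A$ there are $\tilde A\in\langle\mathcal{CI}\rangle$ and $D\in KK^G(\tilde A,A)$, unique up to isomorphism, such that $D$ becomes invertible upon restriction to any compact subgroup. The map $D_*:K_*(\tilde A\rtimes_rG)\to K_*(A\rtimes_rG)$ is naturally isomorphic to $\mu$.
\end{thm}

\section{Davis--L\"uck theory}\label{sec:dl}

Here we set up equivariant homology over the topological orbit category and reduce the family of compact subgroups to its smooth members.

\subsection*{Spectra over the orbit category}
Let $\Top^G$ be the $\infty$-category of $G$-spaces, in which an $n$-simplex of $\Map(X,Y)$ is a $G$-map $X\times\Delta^n\to Y$. By \cite[Prop.~1.3.4.7]{HA}, it is the localization of the ordinary category of $G$-spaces at the $G$-homotopy equivalences. Thus homotopy invariant functors descend to $\Top^G$. The \emph{orbit category} $\Or(G)$ is the full subcategory on the spaces $G/H$ with $H$ closed. An \emph{$\Or(G)$-spectrum} is a functor $\Or(G)\to\Sp$.

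A $G$-space or $G$-$CW$-complex $X$ defines the presheaf $h_X(G/H)=X^H$ on any full subcategory $\mathcal D\subseteq\Or(G)$. A functor $T$ from $\mathcal D$ to a cocomplete $\infty$-category has a colimit preserving extension $\hat T$ to presheaves, and
\[\hat T(h_X)=\colim_{(O\to X),\ O\in\mathcal D}T(O).\]
If $T$ is the restriction of a functor that is also defined on $X$, there is a natural map $\hat T(h_X)\to T(X)$. It is an equivalence for $X\in\mathcal D$.

For an $\Or(G)$-spectrum $\bm E$ we put $H_*^G(X,\bm E):=\pi_*\hat{\bm E}(h_X)$. This is the derived form of the balanced smash product of \cite{DL}. Let $\cF$ be a family of closed subgroups. The fixed point space $(\mathcal E_\cF G)^H$ of its classifying space is weakly contractible for $H\in\cF$ and empty otherwise. So the map $\mathcal E_\cF G\to\pt$ induces the \emph{assembly map}
\[\colim_{\Or_\cF(G)}\bm E\to\bm E(G/G),\]
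where $\Or_\cF(G)$ consists of the orbits with isotropy in $\cF$.

\subsection*{Smooth subgroups}
If $H$ is smooth, with $U$ and $N$ as in the introduction, then $G/H$ is a disjoint union of translates of open orbits of $U$, and $U/(U\cap H)$ is a homogeneous space of the Lie group $U/N$. In this way $G/H$ becomes a smooth manifold on which $G$ acts by diffeomorphisms; compare \cite[\S3]{MN}. An $H$-invariant inner product on $V_H$ gives an invariant Riemannian metric, which is complete by homogeneity. Let $\cO\subseteq\Or(G)$ be the full subcategory of orbits with smooth compact isotropy.

\begin{lem}\label{smooth}
Conjugates and finite intersections of smooth subgroups are smooth. Every compact subgroup $L$ is the intersection of a decreasing sequence of smooth compact subgroups.
\end{lem}
\begin{proof}
For two pairs $(U,N)$ and $(U',N')$, the locally compact group $(U\cap U')/(N\cap N')$ injects continuously into $U/N\times U'/N'$. It is therefore a Lie group. This gives the first claim.

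The image of $L$ in the group of components of $G$ lies in a compact open subgroup, whose preimage $U$ is almost connected. By the Gleason--Yamabe theorem \cite{MZ}, $U$ has a decreasing sequence of compact normal subgroups $N_n$ with Lie quotients and trivial intersection. Take the groups $LN_n$.
\end{proof}

Let $\cF$ be a set of compact subgroups. A $G$-space is \emph{$\cF$-cellular} if it is $G$-homotopy equivalent to a countable $G$-$CW$-complex with cells $G/H\times D^n$, $H\in\cF$. We just say \emph{cellular} if $\cF$ consists of all smooth compact subgroups. Such a complex is $G$-homotopy equivalent to the mapping telescope of an exhaustion by finite subcomplexes, which is locally compact and proper. Consequently all $\cF$-cellular spaces are proper.

\begin{lem}\label{products}
If $O,Y\in\cO$, then $O\times Y$ is cellular.
\end{lem}
\begin{proof}
Write $O=G/H$ and $Y=G/L$, so that $O\times Y\cong G\times_LO$. The compact group $L$ acts isometrically on $O$ and permutes its components with finite orbits. Hence $O$ is a countable disjoint union of $L$-invariant manifolds $M_i$ with finitely many components each. By the Myers--Steenrod theorem, $L$ acts on $M_i$ smoothly through a compact Lie group. By \cite{Il}, $M_i$ is a countable $L$-$CW$-complex. Its isotropy groups have the form $L\cap gHg^{-1}$ and are smooth in $G$ by Lemma \ref{smooth}. Now induce to $G$.
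\end{proof}

\subsection*{Excision}

\begin{lem}\label{induction}
Let $\mathcal Q$ be a class of $G$-spaces which contains $\emptyset$ and all $G/H$ with $H\in\cF$, and which is closed under $G$-homotopy equivalence and finite disjoint unions. Suppose that $\mathcal Q$ contains every $\cF$-cellular space that has an invariant open cover $U\cup V$ with $U,V,U\cap V\in\mathcal Q$. Then $\mathcal Q$ contains all finite $G$-$CW$-complexes with cells of type $\cF$. If $\mathcal Q$ is closed under countable disjoint unions, it contains all $\cF$-cellular spaces.
\end{lem}
\begin{proof}
For finite complexes we use induction on the dimension $n$, and then on the number of $n$-cells. Suppose that $Z$ arises from $Z'$ by attaching $G/H\times D^n$. Cover $Z$ by the open cell and the complement of $G/H\times\{0\}$. These sets and their intersection are $G$-homotopy equivalent to $G/H$, to $Z'$ and to $G/H\times S^{n-1}$.

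For a telescope $\bigcup_nZ_n\times[n,n+1]$ of finite complexes, remove the slices at even heights to get $U$, and those at odd heights to get $V$. Each of $U$, $V$ and $U\cap V$ is $G$-homotopy equivalent to a countable disjoint union of finite complexes.
\end{proof}

A functor $T$ on the cellular spaces in $\Top^G$ is \emph{excisive} if it sends countable disjoint unions to coproducts, and sends the square of an invariant open cover $X=U\cup V$ to a pushout whenever $X,U,V,U\cap V$ are cellular. The functor $X\mapsto X^L$ is excisive for every closed subgroup $L$. Hence so is $X\mapsto h_X$.

\begin{prop}\label{key}
Let $T$ be an excisive functor with values in a cocomplete $\infty$-category. For every $Y\in\cO$, the projections induce an equivalence
\[\colim_{O\in\cO}T(O\times Y)\xrightarrow{\ \simeq\ }T(Y).\]
\end{prop}
\begin{proof}
We use presheaves on $\cO$. The map $\hat T(h_X)\to T(X)$ is a transformation of excisive functors and an equivalence on $\cO$. By Lemma \ref{induction} it is an equivalence for all cellular $X$, and by Lemma \ref{products} this includes $X=O\times Y$. It thus suffices to see that $\colim_Oh_{O\times Y}\to h_Y$ is an equivalence. We have $h_{O\times Y}=h_O\times h_Y$, and $-\times h_Y$ preserves colimits. Finally, the colimit of all representable presheaves is the terminal presheaf.
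\end{proof}

\begin{cor}\label{cofinal}
The inclusion $\cO\subseteq\Or_{\Cpt}(G)$ is cofinal.
\end{cor}
\begin{proof}
By \cite[Thm.~4.1.3.1]{HTT}, we must show that the space $E=\colim_{O\in\cO}O^L$ is contractible for each compact $L$. Lemma \ref{smooth} provides $Y\in\cO$ with $Y^L\neq\emptyset$. Proposition \ref{key} for $T(X)=X^L$ says that the projection $E\times Y^L\to Y^L$ is an equivalence. Its fiber $E$ is therefore contractible.
\end{proof}

\section{The $\Or(G)$-spectrum $\K_A^G$}\label{sec:spectrum}

We first show that Kasparov's representable theory is excisive. We then use duality to define $\K_A^G$ and to compute it.

\subsection*{Representable Kasparov theory}
Pullback makes $X\mapsto\mathfrak C^*_{G\ltimes X}$ a contravariant pseudofunctor which preserves $KK$-equivalences \cite{LG}. After localization, $X\mapsto\KKc^{G\ltimes X}$ is a functor to stable $\infty$-categories and exact functors. Put
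\[R_X(B):=\map_{\KKc^{G\ltimes X}}\bigl(C_0(X),C_0(X,B)\bigr).\]
Its homotopy groups are the groups $RKK^G_*(X;\C,B)$, which are homotopy invariant in $X$ \cite{Ka}. For $X=G/H$ they equal $KK^H_*(\C,B)$. Let $\fE$ be the stable $\infty$-category of exact functors $\KKc^G\to\Sp$. It is complete and cocomplete, and we have obtained a functor
\[\Top^G\to\fE^{\op},\qquad X\mapsto R_X.\]

\begin{lem}\label{mv}
This functor sends countable disjoint unions to coproducts in $\fE^{\op}$. It sends the square of an invariant open cover $X=U\cup V$ of a proper $G$-space to a pushout in $\fE^{\op}$.
\end{lem}
\begin{proof}
For invariant open subsets $W,W'\subseteq X$, let
\[M(W,W'):=\map_{\KKc^{G\ltimes W}}\bigl(C_0(W\cap W'),C_0(W,B)\bigr).\]
This is contravariant in both variables, and $M(W,X)=R_W(B)$. Extension by zero from $W$ to $X$ is left adjoint to restriction on the level of $*$-homomorphisms. Both functors preserve $KK$-equivalences, so the adjunction passes to the localizations. We get equivalences
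\[R_W(B)=M(W,X)\xrightarrow{\simeq}M(W,W)\xleftarrow{\simeq}M(X,W)=\map_{\KKc^{G\ltimes X}}\bigl(C_0(W),C_0(X,B)\bigr),\]
natural in $W$ and $B$. The claim on disjoint unions now follows from Proposition \ref{stable}.

For the second claim we must show that the square of ideals $C_0(U\cap V)$, $C_0(U)$, $C_0(V)$, $C_0(X)$ is a pushout in $\KKc^{G\ltimes X}$, or equivalently a pullback. By Proposition \ref{stable}, the pullback is represented by
\[J=\{f\in C_0(X\times[0,1])\mid f(x,0)=0\text{ for }x\notin U,\ f(x,1)=0\text{ for }x\notin V\}.\]
Since $X/G$ is normal, there is an invariant continuous function $\lambda:X\to[0,1]$ which is $0$ outside $U$ and $1$ outside $V$. The formula
\[\rho_u(f)(x,t)=f\bigl(x,(1-u)t+u\lambda(x)\bigr),\qquad u\in[0,1],\]
defines a homotopy of equivariant $C_0(X)$-linear endomorphisms of $J$. It starts at the identity and ends at a retraction onto the subalgebra $C_0(U\cap V)$ of functions independent of $t$. So $C_0(U\cap V)\to J$ is an equivalence.
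\end{proof}

\subsection*{Duality}
We need the two Poincar\'e duality theorems.

\begin{thm}[{\cite[\S4]{Ka}, \cite[\S\S4, 6, 7]{EM1}}]\label{duality}
Let $G$ act isometrically on a complete Riemannian manifold $X$, and put $P=C_0(TX)$.
\begin{enumerate}
\item There is a class $\Theta_X\in RKK^G(X;\C,P)$ such that composition with $\Theta_X$ is a bijection
\[RKK^G_*(Y;P\otimes C,B)\to RKK^G_*(X\times Y;C,B)\]
for all $G$-spaces $Y$ and all $G$-$C^*$-algebras $B$ and $C$. The Dirac element $D_X\in KK^G(P,\C)$ corresponds to $1\in RKK^G(X;\C,\C)$. If $X$ is discrete, $\Theta_X$ is given by the diagonal map $C_0(X)\to C_0(X\times X)$.
\item Suppose that the action is proper and cocompact, and let $C_0(X)$ act on the tensor products below through $P$. There is a class $\tilde\Theta_X\in KK^{G\ltimes X}(C_0(X),P\otimes C_0(X))$ with the same image as $\Theta_X$ in $KK^G(C_0(X),P\otimes C_0(X))$, such that $x\mapsto(1_P\otimes x)\circ\tilde\Theta_X$ is a bijection
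\[KK^G_*(C_0(X),A)\to KK^{G\ltimes X}_*(C_0(X),P\otimes A).\]
\end{enumerate}
\end{thm}

Call $X$ \emph{dualizable} if $R_X\simeq\map(P_X,-)$ for some $P_X\in\KKc^G$. The Yoneda embedding $\KKc^G\to\fE^{\op}$ is fully faithful and $\sigma$-exact. So $X\mapsto P_X$ is a functor from the dualizable spaces in $\Top^G$ to $\KKc^G$. For $X$ as in Theorem \ref{duality} we have $P_X\simeq C_0(TX)$, and $X\to\pt$ induces $D_X:P_X\to P_{\pt}=\C$. In particular, if $H$ is smooth and preserves an inner product on $V_H$, then
\begin{equation}\label{induced}
P_{G/H}\otimes A\simeq\Ind_H^G\bigl(C_0(V_H)\otimes\Res^H_GA\bigr).
\end{equation}

\begin{prop}\label{P}
Cellular spaces are dualizable, and $X\mapsto P_X$ is excisive. For $Y\in\cO$ there is an equivalence $P_{X\times Y}\simeq P_X\otimes P_Y$ which is natural in $X\in\cO\cup\{\pt\}$.
\end{prop}
\begin{proof}
The image of the Yoneda embedding is closed under pushouts and countable coproducts. So the first sentence follows from Lemmas \ref{induction} and \ref{mv}.

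Fix a point of $\Omega^\infty R_Y(P_Y)$ representing $\Theta_Y$. Pull back along $X\times Y\to X$, tensor with $P_Y$, and precompose with the pullback of this point along $X\times Y\to Y$. This defines a map
\[R_X(B)\to R_{X\times Y}(B\otimes P_Y),\]
natural in the $G$-space $X$ and in $B$. By the Yoneda lemma it gives a map $P_{X\times Y}\to P_X\otimes P_Y$, natural in $X\in\cO\cup\{\pt\}$. Precomposition with it is the composite
\[KK^G_*(P_X\otimes P_Y,B)\xrightarrow{\Theta_X}RKK^G_*(X;P_Y,B)\xrightarrow{\Theta_Y}RKK^G_*(X\times Y;\C,B).\]
Both arrows are bijective by Theorem \ref{duality}(i).
\end{proof}

\subsection*{The spectrum and its values}
Consider the $\sigma$-exact functor
\[\Phi:\KKc^G\to\fE,\qquad\Phi_A(B):=\K\bigl((B\otimes A)\rtimes_rG\bigr).\]

\begin{defn}
For a $G$-space $X$, let $\K_A^G(X):=\map_{\fE}(R_X,\Phi_A)$. The restriction of this functor to $\Or(G)$ is the \emph{$\Or(G)$-spectrum $\K_A^G$}.
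\end{defn}

This is functorial in $A\in\KKc^G$. For dualizable $X$, the Yoneda lemma gives an equivalence, natural in $X$ and $A$,
\begin{equation}\label{yoneda}
\K_A^G(X)\simeq\K\bigl((P_X\otimes A)\rtimes_rG\bigr).
\end{equation}

To compare with the discrete case, we recall the $K$-theory of a $C^*$-category $\cA$ from \cite{Jo} and \cite[\S4]{Kr}. Let $\mathfrak C^*\cA$ be the $C^*$-completion of the direct sum of all morphism spaces. Let $\mathfrak C^*_f\cA$ be the universal $C^*$-algebra receiving a $C^*$-functor from $\cA$. The latter is functorial in $\cA$, and one sets $\K(\cA):=\K(\mathfrak C^*_f\cA)$. The map $\mathfrak C^*_f\cA\to\mathfrak C^*\cA$ is a $K$-equivalence \cite[Prop.~3.8]{Jo}. If there are uncountably many objects, this follows by passing to the filtered union of the full subcategories with countably many objects.

The orbits $S=G/H$ with $H$ open form an ordinary full subcategory of $\Or(G)$. Let $A\rtimes_r\overline S$ be the $C^*$-category with object set $S$ whose morphisms $s\to t$ are the closure of $C_c(\{g\mid gs=t\},A)$ in $A\rtimes_rG$. For discrete $G$, the spectrum of \cite[\S4]{Kr} is $S\mapsto\K(A\rtimes_r\overline S)$.

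\begin{thm}\label{values}
\begin{enumerate}
\item If $H$ is smooth and preserves an inner product on $V_H$, then $\K_A^G(G/H)\simeq\K((C_0(V_H)\otimes A)\rtimes_rH)$. The map to $\K_A^G(G/G)\simeq\K(A\rtimes_rG)$ is induced by the Dirac element of $G/H$.
\item On orbits $S$ with open isotropy, $\K_A^G(S)\simeq\K(A\rtimes_r\overline S)$ naturally in $S$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from \eqref{induced}, \eqref{yoneda} and Green's imprimitivity theorem.

For (ii), let $Q_S$ be the universal $C^*$-algebra generated by projections $e_s$, $s\in S$. It is a $G$-$C^*$-algebra, strictly functorial in $S$. The map $\pi:Q_S\to C_0(S)$, $e_s\mapsto\delta_s$, is a $KK^G$-equivalence. This is Cuntz's argument for free products \cite{Cu}, used in the same way in \cite{Jo,BEL2}. Namely, let $E_{st}$ be the matrix units on $\ell^2(S\sqcup\{0\})$ and put $\iota(\delta_s)=e_s\otimes E_{ss}$. Then $(\pi\otimes1)\iota$ represents the identity of $C_0(S)$. Rotating $\delta_s$ to $\delta_0$ in the image of $e_s$ gives an equivariant homotopy from $\iota\pi$ to the corner embedding $e_s\mapsto e_s\otimes E_{00}$.

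An equivariant $*$-homomorphism $\varphi:Q_S\to B$ gives the $G\ltimes S$-equivariant $*$-homomorphism $C_0(S)\to C_0(S,B)$, $\delta_s\mapsto\delta_s\otimes\varphi(e_s)$. We obtain a map
\[\Hom_G(Q_S,B)\to\Omega^\infty R_S(B),\]
natural in $S$ and in $B\in\mathfrak C^*_G$. The left Kan extension of $\Hom_G(Q_S,-)$ to $\KKc^G$ is $\Map(Q_S,-)$. Hence we get $\map(Q_S,-)\to R_S$, natural in $S$. Its composite with $\pi^*$ is the duality equivalence given by the diagonal $\Theta_S$. Thus $P_S\simeq Q_S$ naturally in $S$.

Next, send $f\in C_c(\{g\mid gs=t\},A)$ to $e_t\otimes f\in C_c(G,Q_S\otimes A)$. This respects composition and involution. On the endomorphisms of $s$, it is induced by the $G_s$-equivariant map $a\mapsto e_s\otimes a$ and the inclusion of the open stabilizer $G_s$. By the $C^*$-identity it is therefore contractive on all morphism spaces. It induces a $*$-homomorphism
\[\psi_S:\mathfrak C^*_f(A\rtimes_r\overline S)\to(Q_S\otimes A)\rtimes_rG,\]
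natural in $S$. For $S=G/H$, the endomorphism algebra $A\rtimes_rH$ of $eH$ is a full corner in $\mathfrak C^*(A\rtimes_r\overline S)$. Its image under $\psi_S$ followed by $\pi$ is the full corner of $C_0(S,A)\rtimes_rG$ cut out by $\delta_{eH}$. So $\psi_S$ is a $K$-equivalence, and (ii) follows from \eqref{yoneda}.
\end{proof}

\section{Identification of the assembly maps}\label{sec:id}

\subsection*{Comparison with the Meyer--Nest assembly map}
Let $F$ be a $\sigma$-exact functor from $\KKc^G$ to a cocomplete stable $\infty$-category. The maps $O\to\pt$ induce a natural transformation of $\sigma$-exact functors
\[\alpha_A:LF(A):=\colim_{O\in\cO}F(P_O\otimes A)\to F(A).\]

\begin{prop}\label{general}
If $D:\tilde A\to A$ is the Dirac morphism, then $LF(D)$ and $\alpha_{\tilde A}$ are equivalences.
\end{prop}
\begin{proof}
Since $D$ is invertible over compact subgroups, \eqref{induced} shows that $1\otimes D:P_O\otimes\tilde A\to P_O\otimes A$ is an equivalence for each $O\in\cO$. Hence so is $LF(D)$.

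The objects $M$ for which $\alpha_M$ is an equivalence form a localizing subcategory closed under retracts. We have to show that it contains $\Ind_L^GB$ for compact $L$.

First let $M=P_Y\otimes B$ with $Y\in\cO$ and $B\in\KKc^G$. By Proposition \ref{P}, the functor $T(X)=F(P_X\otimes B)$ is excisive, and $\alpha_M$ is the map
\[\colim_{O\in\cO}T(O\times Y)\to T(Y).\]
This is an equivalence by Proposition \ref{key}.

Now let $M=\Ind_L^GB$. By Lemma \ref{smooth} there is a $G$-map $G/L\to Y$ with $Y\in\cO$, so $M$ is a $G\ltimes Y$-$C^*$-algebra. Tensor the relation $D_Y\circ\Theta_Y=1$ in $RKK^G(Y;\C,\C)$ with $M$ over $Y$, and forget the $C_0(Y)$-structure. This gives morphisms $M\to P_Y\otimes M\to M$ in $KK^G$ whose composite is the identity. So $M$ is a retract of an object covered by the first case.
\end{proof}

\begin{thm}\label{main}
The maps
\[H^G_*(\mathcal E_{\Cpt}G,\K_A^G)\xleftarrow{\ D_*\ }H^G_*(\mathcal E_{\Cpt}G,\K_{\tilde A}^G)\longrightarrow K_*(\tilde A\rtimes_rG)\]
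are isomorphisms. They identify the Davis--L\"uck assembly map with the Meyer--Nest assembly map, and hence with $\mu$.
\end{thm}
\begin{proof}
Take $F=\K(-\rtimes_rG)$. By Corollary \ref{cofinal} and \eqref{yoneda}, the assembly map $\colim_{\Or_{\Cpt}(G)}\K_A^G\to\K_A^G(G/G)$ is equivalent to $\alpha_A$, naturally in $A$. Apply Proposition \ref{general} and Theorem \ref{mn}.
\end{proof}

\begin{cor}\label{dirac}
The diagram $O\mapsto P_O\otimes A$ on $\cO$ has a colimit in $\KKc^G$, and the resulting map \eqref{diraccolim} is the Dirac morphism. Every $\sigma$-exact functor to a cocomplete stable $\infty$-category preserves this colimit.
\end{cor}
\begin{proof}
The maps $P_O\otimes A\simeq P_O\otimes\tilde A\to\tilde A$ form a cocone whose composite with $D$ is the canonical cocone to $A$. By Proposition \ref{general}, every $F$ as in the statement sends it to a colimit. This applies to the Yoneda embedding $\KKc^G\to\fE^{\op}$, which reflects colimits.
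\end{proof}

\begin{rem}
Proposition \ref{general} applies equally to $F=\K(-\rtimes_{\max}G)$. The assembly map of an exotic crossed product is the maximal one followed by a quotient map. Thus the identifications of \cite[\S6]{Kr} extend to locally compact groups as well.
\end{rem}

\subsection*{Comparison with analytic $K$-homology}
For a cocompact proper $G$-space $Z$, let $[p_Z]\in K_0(C_0(Z)\rtimes_rG)$ be the class of a cut-off projection. It is compatible with pullback along $G$-maps. The analytic index map is
\[\mu_Z:KK^G_*(C_0(Z),A)\to K_*(A\rtimes_rG),\qquad x\mapsto x_*[p_Z].\]
The generalized Green--Julg theorem \cite[Thm.~4.2]{EM2} says that for each $G\ltimes Z$-$C^*$-algebra $M$ the map
\begin{equation}\label{greenjulg}
KK_*^{G\ltimes Z}(C_0(Z),M)\to K_*(M\rtimes_rG),\qquad y\mapsto y_*[p_Z],
\end{equation}
is bijective.

\begin{thm}\label{analytic}
For $G$-$CW$-complexes $X$ with compact isotropy groups, there is a natural isomorphism $\colim_ZKK^G_*(C_0(Z),A)\cong H^G_*(X,\K_A^G)$, where $Z$ runs through the finite subcomplexes. It carries $\colim_Z\mu_Z$ to the map induced by $X\to\pt$.
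\end{thm}
\begin{proof}
We have $H^G_*(X,\K_A^G)=\colim_ZH^G_*(Z,\K_A^G)$, so it suffices to treat a finite complex $Z$. By Lemma \ref{mv} and the finite case of Lemma \ref{induction}, the natural map $H_*^G(Z,\K_A^G)\to\pi_*\K_A^G(Z)$ is an isomorphism.

Applying the functor $\K(-\rtimes_rG)$ on $\KKc^{G\ltimes Z}$ and evaluating at $[p_Z]$ defines a morphism $\gamma_Z:R_Z\to\Phi_{C_0(Z)}$ in $\fE$. It is an equivalence by \eqref{greenjulg}. It is also natural in $Z$ up to homotopy. Indeed, a $G$-map $f:Z\to Z'$ is proper, the $*$-homomorphisms $M\to f^*M$ are natural in the $G\ltimes Z'$-$C^*$-algebra $M$, and $f^*[p_{Z'}]=[p_Z]$. We obtain natural homomorphisms
\[\nu_Z:KK^G_*(C_0(Z),A)\xrightarrow{\ \Phi\ }\pi_*\map(\Phi_{C_0(Z)},\Phi_A)\xrightarrow[\cong]{\ \gamma_Z^*\ }\pi_*\K_A^G(Z).\]
The map $\K_A^G(Z)\to\K_A^G(\pt)$ evaluates a transformation at $1\in\pi_0R_Z(\C)$. As $\gamma_Z(1)=[p_Z]$, it sends $\nu_Z(x)$ to $\mu_Z(x)$.

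It remains to prove that $\nu_Z$ is bijective. Let $\mathcal T\subseteq\KKc^G$ consist of those $C$ for which $\map(C,A)\to\map(\Phi_C,\Phi_A)$ is an equivalence. This subcategory is localizing because $\Phi$ is $\sigma$-exact. We show in three steps that $C_0(Z)\in\mathcal T$.

Suppose that $Z\in\cO$. Under \eqref{yoneda}, the class $\nu_Z(x)$ corresponds to
\[\bigl((1\otimes x)\circ\Theta_Z\bigr)_*[p_Z]=\bigl((1\otimes x)\circ\tilde\Theta_Z\bigr)_*[p_Z]\in K_*\bigl((P_Z\otimes A)\rtimes_rG\bigr).\]
So $\nu_Z$ is the composite of the bijections in Theorem \ref{duality}(ii) and \eqref{greenjulg}.

Suppose next that $Z=G/L$ with $L$ compact. Write $L=\bigcap_nL_n$ as in Lemma \ref{smooth}. Then $C_0(G/L)$ is the inductive limit of the algebras $C_0(G/L_n)$. Averaging over $L_n$ gives equivariant completely positive contractions $C_0(G/L)\to C_0(G/L_n)$ which converge pointwise to the identity. Under this condition the inductive limit is a homotopy colimit in $KK^G$ \cite[\S2.4]{MN}. Hence $C_0(G/L)\in\mathcal T$.

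Finally, suppose that $Z$ arises from $Z'$ by attaching $G/L\times D^n$. The extension
\[0\to C_0(G/L\times\R^n)\to C_0(Z)\to C_0(Z')\to0\]
is semisplit: extend functions radially into the cell and multiply by a radial cut-off function. Induction on the number of cells completes the proof.
\end{proof}

\section{\'Etale groupoids}\label{sec:etale}

Let $\cG$ be an \'etale groupoid with unit space $\cG^0$, source map $d$ and range map $r$, and let $A$ be a $\cG$-$C^*$-algebra. We define the orbit category of $\cG$ and a spectrum over it, and we then follow the pattern of Proposition \ref{general}.

An \emph{\'etale $\cG$-space} is a second countable, possibly non-Hausdorff space $X$ with an action of $\cG$ whose anchor map $X\to\cG^0$ is a local homeomorphism. Equivariant maps between such spaces are open. Products are taken over $\cG^0$. A \emph{section} is a continuous section $s:U_s\to X$ of the anchor map over an open set $U_s\subseteq\cG^0$. For two sections, the set
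\[\cG(s,t):=\{g\in\cG\mid d(g)\in U_s,\ r(g)\in U_t,\ g\cdot s(d(g))=t(r(g))\}\]
is open in $\cG$.

\begin{defn}
An \emph{orbit} is an \'etale $\cG$-space $X$ that is generated by one section $s$, in the sense that $X=\cG\cdot s(U_s)$. The \emph{orbit category} $\Or(\cG)$ is the category of orbits and equivariant maps. We denote by $\cO$ the full subcategory of orbits that are Hausdorff and proper.
\end{defn}

The orbits are exactly the spaces $\cG/\cH:=d^{-1}(\cH^0)/\cH$ for open subgroupoids $\cH$, with $\cH=\cG(s,s)$. The terminal object is $\cG/\cG=\cG^0$. The orbit $\cG/\cH$ lies in $\cO$ exactly when $\cH$ is proper. Indeed, a proper $\cH$ is closed in $\cG|_{\cH^0}$, which makes $\cG/\cH$ Hausdorff, and $\cG\ltimes\cG/\cH$ is Morita equivalent to $\cH$.

\begin{defn}
For an \'etale $\cG$-space $X$, let $\cA_X$ be the following $C^*$-category. Its objects are the sections of $X$. The space $\cA_X(s,t)$ is the closure in $A\rtimes_r\cG$ of the elements of the convolution algebra with compact support in $\cG(s,t)$. We put $\K_A^\cG(X):=\K(\cA_X)$.
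\end{defn}

An equivariant map $f$ induces the $C^*$-functor $s\mapsto f\circ s$, since $\cG(s,t)\subseteq\cG(fs,ft)$. Thus $\K_A^\cG(X)$ is functorial in $X$ and $A$. For a discrete group, $\cA_X$ is $A\rtimes_r\overline X$ with a zero object added, namely the empty section. The orbit category gains only the empty orbit, on which $\K_A^\cG$ vanishes. So we recover the assembly map of \cite{Kr}.

\begin{lem}\label{cosheaf}
Let $X$ be an \'etale $\cG$-space.
\begin{enumerate}
\item If $s$ generates $X$ and $\cH=\cG(s,s)$, then the inclusion of $\cA_X(s,s)=A\rtimes_r\cH$ induces an equivalence $\K(A\rtimes_r\cH)\to\K_A^\cG(X)$.
\item Let $\mathcal S$ be a cover of $X$ by invariant open sets which is closed under passing to invariant open subsets. Then $\colim_{V\in\mathcal S}\K_A^\cG(V)\to\K_A^\cG(X)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For an invariant open set $V\subseteq X$, let $I_V\subseteq\mathfrak C^*\cA_X$ be the closed span of the morphisms $s\to t$ with compact support in $\{g\in\cG(s,t)\mid t(r(g))\in V\}$. This is an ideal. It is generated by the subalgebras $C_0(t^{-1}V)A\subseteq\cA_X(t,t)$.

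Let $\Sigma$ be a set of sections of $V$ whose images generate $V$. We claim that the corner $\mathfrak C^*(\cA_X|_\Sigma)$ is full in $I_V$. Given a section $t$ and $x\in t^{-1}V$, choose $s\in\Sigma$ and an open bisection $W\subseteq\cG(s,t)$ with $x\in r(W)$. The morphisms $a:s\to t$ supported in $W$ lie in the ideal generated by the corner, and the products $aa^*$ span a dense subspace of $C_0(r(W))A$. A partition of unity proves the claim.

Taking $\Sigma=\{s\}$ gives (i). Taking all sections of $V$ gives $\K_A^\cG(V)\simeq\K(I_V)$, naturally in $V$. Considering supports and using partitions of unity, we find
\[I_U\cap I_V=I_UI_V=I_{U\cap V},\qquad I_{\bigcup_iV_i}=\overline{\textstyle\sum_iI_{V_i}}.\]
By excision and continuity of $K$-theory, $V\mapsto\K_A^\cG(V)$ sends binary unions to pushouts over the intersection, and directed unions to colimits. By induction, (ii) holds whenever $\mathcal S$ consists of the invariant open subsets of finitely many given sets. Every $\mathcal S$ is a directed union of such collections, so (ii) holds in general.
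\end{proof}

By (i), the functor $A\mapsto\K_A^\cG$ descends to a $\sigma$-exact functor from $\KKc^\cG$ to $\Or(\cG)$-spectra. The \emph{Davis--L\"uck assembly map} of $\cG$ is
\[\alpha_A:\colim_{O\in\cO}\K_A^\cG(O)\to\K_A^\cG(\cG^0)\simeq\K(A\rtimes_r\cG).\]

\begin{prop}\label{etaleproper}
If $Y\in\cO$ and $A$ is a $\cG\ltimes Y$-$C^*$-algebra, then $\alpha_A$ is an equivalence.
\end{prop}
\begin{proof}
Put $\cG'=\cG\ltimes Y$, so that $A\rtimes_r\cG=A\rtimes_r\cG'$. \'Etale $\cG'$-spaces are \'etale $\cG$-spaces over $Y$, and we write $T(Z)=\K_A^{\cG'}(Z)$. A section $s$ of $X$ pulls back to a section $s'$ of $X\times Y\to Y$, and $\cG'(s',t')$ is the preimage of $\cG(s,t)$. The corresponding morphism spaces agree, so we get a map $\K_A^\cG(X)\to T(X\times Y)$, natural in $X$. If $s$ generates $X$, then $s'$ generates $X\times Y$. By Lemma \ref{cosheaf}(i) the map is an equivalence for all orbits $X$. It therefore suffices to show that
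\begin{equation}\label{etalecolim}
\colim_{O\in\cO}T(O\times Y)\to T(Y)
\end{equation}
is an equivalence.

Let $Z$ be a Hausdorff \'etale $\cG$-space over $Y$. It is proper because $Y$ is. Let $\mathcal S$ be the poset of invariant open subsets of $Z$ which are $\cG$-orbits. It satisfies the hypothesis of Lemma \ref{cosheaf}(ii). The inclusion $\mathcal S\to\cO_{/Z}$ has a left adjoint, which sends $O\to Z$ to its image, and so it is cofinal. Lemma \ref{cosheaf}(ii) for $\cG'$ now gives
\[\hat T(h_Z)=\colim_{\cO_{/Z}}T\simeq T(Z).\]
Here $h_Z$ is the presheaf on $\cO_{/Y}$ represented by $Z$, and $\hat T$ is the colimit preserving extension of $T$ to presheaves. Thus \eqref{etalecolim} is obtained by applying $\hat T$ to $\colim_Oh_{O\times Y}\to h_Y$. At an object $O'\to Y$, this map is $\colim_O\Hom(O',O)\to\pt$. It is an equivalence because $\cO_{O'/}$ has an initial object.
\end{proof}

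B\"onicke and Proietti \cite[Thms.~B and C]{BP} prove the following analog of Theorem \ref{mn}. There is a morphism $D\in KK^\cG(\tilde A,A)$ which becomes invertible over every proper open subgroupoid. Its domain lies in the localizing subcategory generated by the algebras $\Ind_\cH^\cG B$ with $\cH$ proper and open. The map $D_*:K_*(\tilde A\rtimes_r\cG)\to K_*(A\rtimes_r\cG)$ is isomorphic to the Baum--Connes assembly map of $\cG$.

\begin{thm}\label{etalemain}
The maps
\[\colim_\cO\K_A^\cG\xleftarrow{\ D_*\ }\colim_\cO\K_{\tilde A}^\cG\xrightarrow{\ \alpha_{\tilde A}\ }\K(\tilde A\rtimes_r\cG)\]
are equivalences. Hence $\pi_*(\alpha_A)$ is isomorphic to the Baum--Connes assembly map of $\cG$ with coefficients in $A$.
\end{thm}
\begin{proof}
By Lemma \ref{cosheaf}(i), the morphism $D$ induces an equivalence on each orbit in $\cO$, and therefore on the colimit. The algebras $M$ for which $\alpha_M$ is an equivalence form a localizing subcategory. Each generator $\Ind_\cH^\cG B$ is a $\cG\ltimes\cG/\cH$-$C^*$-algebra with $\cG/\cH\in\cO$. It belongs to this subcategory by Proposition \ref{etaleproper}, and hence so does $\tilde A$.
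\end{proof}

\end{document}
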